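\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of generation in degree 1 for weighted projective spaces and weighted blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

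\begin{abstract}
Muller and Paemurru proved that, for pairwise coprime weights with product $d$, the $d$th Veronese subring of the weighted polynomial ring is generated in degree~1, and that the same holds for the Rees ring of the weighted blowup. We give a short proof of both statements. From a monomial of degree at least $2d$, we obtain a divisor of degree $d$ by rounding down the exponents and stopping at a partial sum. The same lemma yields their sharp bounds for arbitrary weights and a better estimate for the number of exceptional weight vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $Q$ is a nonzero commutative unital ring and gradings are by nonnegative integers. The Veronese subrings of a graded ring $S$ are written $S^{(r)} := \bigoplus_{m\geq0} S_{rm}$. We call $S$ \emph{generated in degree~$1$} if $S_m = S_1^m$ for all $m\geq1$.

\subsection{Graded polynomial rings}

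Let $\bm w = (w_1,\ldots,w_n)$ be a nonempty vector of positive integers. Put
\[
d_{\bm w} := \lcm(w_1,\ldots,w_n), \qquad P_{\bm w} := Q[x_1,\ldots,x_n], \quad \deg x_i = w_i,
\]
so that $\Proj P_{\bm w}$ is the weighted projective space with weights $\bm w$. The ring $P_{\bm w}^{(d_{\bm w})}$ need not be generated in degree~1, as Delorme's example $\bm w=(1,6,10,15)$ shows (\cite[Remark~2.6]{Del75}). Muller and Paemurru proved that pairwise coprime weights never behave in this way. Their statement uses two equivalence relations.

\begin{definition}[{\cite[Definition~1.10]{MP26}}] \label{def:equivalence}
We allow the following moves on a weight vector $\bm w$, together with their inverses:
\begin{enumerate}[label=(\arabic*)]
\item reorder the entries,
\item append a copy of $w_n$,
\item multiply $\bm w$ by a positive integer,
\item append the entry $d_{\bm w}$,
\item when $n\geq2$ and $\gcd(\bm w)=1$, pass to $(w_1,gw_2,\ldots,gw_n)$ for a positive integer $g$ coprime to $w_1$.
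\end{enumerate}
Vectors joined by a chain of moves are \textbf{weakly equivalent}. They are \textbf{strongly equivalent} if the chain can be chosen to avoid (5).
\end{definition}

Our purpose is a short, self-contained proof of the following result, which is \cite[Theorem~1.11]{MP26}.

\begin{theorem}[Lemmas~\ref{lem:rings} and~\ref{lem:moves}, Proposition~\ref{prop:coprime}] \label{thm:graded}
If $\bm w$ is weakly equivalent to a vector with pairwise coprime entries, then $P_{\bm w}^{(d_{\bm w})}$ is generated in degree~$1$.
\end{theorem}

The proof in \cite{MP26} first bounds each exponent of a putative counterexample, using a zero-sum theorem for cyclic groups. It then separates the cases $n\leq2$, $n=3$ and $n\geq4$, and for $n=3$ a weight equal to $1$ requires a further exchange argument along divisibility chains.

There is also a route through lattice polytopes. For distinct pairwise coprime weights, Adeyemo, Bunnett and Levic\'an-Santib\'a\~nez \cite{ABL25} observed that the edges of the simplex of monomials of degree $d_{\bm w}$ have lattice length at least $(n-2)!$, and they deduced very ampleness. Song, Wen and Zhu \cite[Theorem~1.3]{SWZ26} have since shown that a lattice $m$-simplex whose edges have lattice length at least $m-1$ is integrally closed, which upgrades this to generation in degree~1. To decompose the lattice points of twice the simplex, they use Hilbert bases of the vertex cones and a bound from \cite{GZ22}.

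The proof given here is simpler in the following respects.
\begin{enumerate}[label=(\arabic*)]
\item It writes down the required factor of a monomial explicitly. Its core (Section~\ref{sec:rounding}) uses only division with remainder and the inequality $a+b\leq ab$ for $a,b\geq2$.
\item It needs no zero-sum theorem, divisibility chains or Hilbert bases.
\item It makes no case distinction on the number or the size of the weights, and it treats polynomial rings and Rees rings at once.
\end{enumerate}

\begin{remark} \label{rem:credit}
The device behind our key Lemma~\ref{lem:rounding} is to single out the largest term, round the other terms and collect them greedily. In barycentric coordinates, this device appears in \cite[Lemma~3.1 and Proposition~4.3]{SWZ26}, and we claim no novelty for it. Closing the last gap with a single variable is also the idea of \cite[Lemma~4.5]{MP26}. What we add is an exact integral count of the rounding loss, together with the estimates in Propositions~\ref{prop:coprime} and~\ref{prop:general}. These show that rounding alone proves all the theorems stated in this introduction.
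\end{remark}

\subsection{Rees rings}

Let $I_m\subseteq Q[x_1,\ldots,x_n]$ be the ideal spanned by the monomials of weighted degree at least $m$. The weighted blowup of $\mathbb A^n_Q$ with weights $\bm w$ is the $\Proj$ of the Rees ring
\[
R_{\bm w} := \bigoplus_{m\geq0} t^m I_m = Q[t^{-1},t^{w_1}x_1,\ldots,t^{w_n}x_n]_{\geq0},
\]
graded by the exponent of $t$. The companion of Theorem~\ref{thm:graded} is \cite[Theorem~1.22]{MP26}:

\begin{theorem}[Lemmas~\ref{lem:rings} and~\ref{lem:moves}, Proposition~\ref{prop:coprime}] \label{thm:rees}
If $\bm w$ is strongly equivalent to a vector with pairwise coprime entries, then $R_{\bm w}^{(d_{\bm w})}$ is generated in degree~$1$.
\end{theorem}

\begin{remark}
The geometric consequences follow in the usual way. Let $S$ be $P_{\bm w}$ or $R_{\bm w}$, with $S^{(r)}$ generated in degree~1. A finite generating set of the $S_0$-module $S_r$ defines a closed immersion of $\Proj S$ into a projective space over $S_0$, under which $\mathcal O(1)$ pulls back to $\mathcal O(r)$. Hence $\mathcal O(r)$ is very ample over $\Spec S_0$. If $Q$ is a normal domain, then so is $P_{\bm w}^{(r)} = P_{\bm w}\cap\operatorname{Frac}P_{\bm w}^{(r)}$, which gives projective normality.
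\end{remark}

\subsection{Sharp upper bound}

We call $\bm w$ \emph{well-formed} if $\bm w=(1)$, or if $n\geq2$ and any $n-1$ of its entries have greatest common divisor~$1$. With one more estimate, the key lemma gives \cite[Theorems~1.24, 1.26 and~1.28]{MP26}.

\begin{theorem}[Lemmas~\ref{lem:rings} and~\ref{lem:moves}, Proposition~\ref{prop:general}] \label{thm:sharp}
Let $k$ and $N$ be positive integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\bm w$ is weakly equivalent to a vector of length $N$ and $k\geq N-2$, then $P_{\bm w}^{(kd_{\bm w})}$ is generated in degree~$1$.
\item If $\bm w$ is strongly equivalent to a vector of length $N$ and $k\geq N-1$, then $R_{\bm w}^{(kd_{\bm w})}$ is generated in degree~$1$.
\item If $\bm w$ is strongly equivalent to a well-formed vector of length $N$ and $k\geq N-2$, then $R_{\bm w}^{(kd_{\bm w})}$ is generated in degree~$1$.
\end{enumerate}
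\end{theorem}

For $N=n$, part (a) goes back to \cite{EW91} and \cite[Theorem~1.3.3]{BGT97}. We use neither of these results.

\subsection{Generic behaviour}

By \cite[Theorem~1.39]{MP26}, both $d_{\bm w}$th Veronese subrings are generated in degree~1 for almost all $\bm w\in\{1,\ldots,M\}^n$ as $M\to\infty$. The proof there bounds the proportion of exceptions by $M^{-\varepsilon}$ for $\varepsilon<1/6$. We obtain a smaller bound.

\begin{theorem}[Lemmas~\ref{lem:rings} and~\ref{lem:rounding}] \label{thm:generic}
Fix $n$ and $\varepsilon>0$. The number of $\bm w\in\{1,\ldots,M\}^n$ for which $P_{\bm w}^{(d_{\bm w})}$ or $R_{\bm w}^{(d_{\bm w})}$ is not generated in degree~$1$ is $O_{n,\varepsilon}(M^{2+\varepsilon})$. For $n\leq2$, it is zero.
\end{theorem}

\subsection{Overview of the paper}

Section~\ref{sec:bubbles} translates the problem into one about exponent vectors. Section~\ref{sec:rounding} contains the key lemma and completes the proofs of Theorems~\ref{thm:graded} and~\ref{thm:rees}. Sections~\ref{sec:sharp} and~\ref{sec:density} are further applications, proving Theorems~\ref{thm:sharp} and~\ref{thm:generic} respectively. We do not revisit the computer classification of small weights in \cite{MP26}, nor the examples there showing that Theorem~\ref{thm:sharp} is sharp.

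\section{Bubbles, rings and equivalences} \label{sec:bubbles}

The two reductions in this section are routine. They correspond to \cite[Corollaries~2.6 and~2.8, Lemma~3.1]{MP26}, and we prove them in full.

\subsection{Notation}

We write $d$ for $d_{\bm w}$ when there is no ambiguity. For $\bm u,\bm v\in\Z_{\geq0}^n$, the relation $\bm v\preceq\bm u$ means that $v_i\leq u_i$ for all $i$, that is, the monomial $\bm x^{\bm v}$ divides $\bm x^{\bm u}$. The \emph{height} of $\bm u$ is the rational number $\bm w\cdot\bm u/d_{\bm w}$.

\begin{definition}[{\cite[Definition~2.1]{MP26}}]
A vector $\bm u\in\Z_{\geq0}^n$ is a \textbf{$\bm w$-bubble} if its height is at least $2$ and no $\bm v\preceq\bm u$ has height~$1$.
\end{definition}

We denote the set of heights of $\bm w$-bubbles by $H(\bm w)$.

\subsection{From bubbles to generation in degree 1}

\begin{lemma} \label{lem:rings}
Let $k$ be a positive integer.
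\begin{enumerate}[label=\textup{(\alph*)}]
\item If every integer in $H(\bm w)$ is less than $k+1$, then $P_{\bm w}^{(kd)}$ is generated in degree~$1$.
\item If every element of $H(\bm w)$ is less than $k+1$, then $R_{\bm w}^{(kd)}$ is generated in degree~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\geq1$ and let $\bm u$ have height $mk$ in (a), or height at least $mk$ in (b). While the height is at least $k+1$, the hypothesis lets us subtract a vector of height~$1$ and stay in $\Z_{\geq0}^n$. Do this $(m-1)k$ times and collect the subtracted vectors in groups of $k$. Then $\bm x^{\bm u}$ is the product of $m-1$ monomials of degree $kd$ and one monomial of degree $kd$ in (a), or of degree at least $kd$ in (b). So $(P_{\bm w})_{mkd}=(P_{\bm w})_{kd}^m$ in (a) and $I_{mkd}=I_{kd}^m$ in (b).
\end{proof}

\subsection{Heights under equivalences}

\begin{lemma} \label{lem:moves}
Strong equivalence preserves $H(\bm w)$, and weak equivalence preserves $H(\bm w)\cap\Z$.
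\end{lemma}

\begin{proof}
Let $\bm w'$ arise from $\bm w$ by one of the moves in Definition~\ref{def:equivalence}. Moves (1) and (3) change no heights.

For (2), adding the last two coordinates is a surjection $\Z_{\geq0}^{n+1}\to\Z_{\geq0}^n$ that preserves heights. It maps the vectors below $\bm u'$ onto the vectors below the image of $\bm u'$. So $\bm u'$ is a bubble if and only if its image is.

For (4), the last unit vector has height $1$. So the $\bm w'$-bubbles are exactly the vectors $(\bm u,0)$ with $\bm u$ a $\bm w$-bubble.

For (5), we have $d_{\bm w'}=gd_{\bm w}$, so $\bm u\mapsto(gu_1,u_2,\ldots,u_n)$ preserves heights. It is an isomorphism of ordered sets onto its image. This image contains every $\bm u'$ of integer height, since $g\mid\bm w'\cdot\bm u'$ implies $g\mid w_1u_1'$ and hence $g\mid u_1'$. So the bubbles of integer height correspond to each other.
\end{proof}

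\section{Nonexistence of bubbles by rounding} \label{sec:rounding}

\subsection{The key lemma}

For $i\in\{1,\ldots,n\}$, define
\[
F_i(\bm w) := \sum_{j\neq i}\bigl(\lcm(w_i,w_j)-w_j\bigr)-w_i,
\qquad
F(\bm w) := \max_i F_i(\bm w).
\]

\begin{lemma} \label{lem:rounding}
If $\bm u\in\Z_{\geq0}^n$ satisfies $\bm w\cdot\bm u>d+F(\bm w)$, then some $\bm v\preceq\bm u$ in $\Z_{\geq0}^n$ satisfies $\bm w\cdot\bm v=d$. In particular, every element of $H(\bm w)$ is at most $1+F(\bm w)/d$.
\end{lemma}

\begin{proof}
Reorder the coordinates so that $w_1u_1$ is the largest of the terms $w_ju_j$. Put $u_1':=u_1$ and, for $j\geq2$, round $u_j$ down to a multiple $u_j'$ of $\lcm(w_1,w_j)/w_j$. Then $w_1$ divides every $w_ju_j'$, and
\[
\bm w\cdot\bm u' \;\geq\; \bm w\cdot\bm u-\sum_{j\geq2}\bigl(\lcm(w_1,w_j)-w_j\bigr) \;>\; d-w_1.
\]
As $\bm w\cdot\bm u'$ and $d$ are multiples of $w_1$, it follows that $\bm w\cdot\bm u'\geq d$. Let $l$ be the first index for which $s:=w_1u_1'+\cdots+w_lu_l'$ is at least $d$. Then $s-d$ is a multiple of $w_1$, and $0\leq s-d<w_lu_l'\leq w_1u_1$. So we can take
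\[
\bm v := \Bigl(u_1-\frac{s-d}{w_1},\,u_2',\ldots,u_l',\,0,\ldots,0\Bigr). \qedhere
\]
\end{proof}

\subsection{Pairwise coprime weights}

\begin{proposition} \label{prop:coprime}
If the entries of $\bm w$ are distinct and pairwise coprime, then $F(\bm w)<d$. Consequently, $H(\bm w)$ is empty.
\end{proposition}

\begin{proof}
A sum of integers greater than $1$ is at most their product, and at most one weight equals $1$. Hence $\sum_{j\neq i}w_j\leq1+d/w_i$ for every $i$, and
\[
F_i(\bm w) = (w_i-1)\sum_{j\neq i}w_j-w_i \;\leq\; (w_i-1)\Bigl(1+\frac d{w_i}\Bigr)-w_i = d-\frac d{w_i}-1 < d.
\]
By Lemma~\ref{lem:rounding}, a bubble would have height less than $2$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graded} and~\ref{thm:rees}]
Moves (1) and (2) delete repeated entries, so the pairwise coprime vector in either theorem may be taken to have distinct entries. By Proposition~\ref{prop:coprime} and Lemma~\ref{lem:moves}, the set $H(\bm w)$ contains no integer in the case of Theorem~\ref{thm:graded}, and it is empty in the case of Theorem~\ref{thm:rees}. Apply Lemma~\ref{lem:rings} with $k=1$.
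\end{proof}

\begin{example}
The bound in Lemma~\ref{lem:rounding} is attained for every $n\geq2$. Take pairwise coprime integers $q_1,\ldots,q_n\geq2$ with product $d$, and put $w_i:=d/q_i$ and $u_i:=q_i-1$. Then $\bm w\cdot\bm u=nd-\sum_iw_i=d+F(\bm w)$. If $\bm w\cdot\bm v=d$, then $q_i\mid v_i$ for all $i$ and $\bm v\neq\bm 0$, so $\bm v\npreceq\bm u$.
\end{example}

\begin{remark}
By Lemmas~\ref{lem:rings} and~\ref{lem:rounding}, both $P_{\bm w}^{(kd)}$ and $R_{\bm w}^{(kd)}$ are generated in degree~1 whenever $k\geq1$ and $kd>F(\bm w)$. For $P_{\bm w}$, Delorme \cite[Proposition~2.3]{Del75} gave a criterion of the same shape, with a threshold built from the least common multiples of all subsets of the weights.
\end{remark}

\section{Sharp upper bound for heights} \label{sec:sharp}

\begin{proposition} \label{prop:general}
We always have $F(\bm w)<(n-1)d$. If $n\geq2$ and $\bm w$ is well-formed, then $F(\bm w)<(n-2)d$.
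\end{proposition}

\begin{proof}
Fix $i$ and put $m_j:=\lcm(w_i,w_j)$ for $j\neq i$. These are $n-1$ divisors of $d$, and $F_i(\bm w)=\sum_{j\neq i}m_j-\sum_{j=1}^nw_j$. This proves the first claim.

Now let $\bm w$ be well-formed with $n\geq2$. By distributivity,
\[
\gcd_{j\neq i}m_j=\lcm\Bigl(w_i,\,\gcd_{j\neq i}w_j\Bigr)=w_i.
\]
If two of the $m_j$ are less than $d$, then each of the two is at most $d/2$, so $\sum_{j\neq i}m_j\leq(n-2)d$. Otherwise, $n-2$ of the $m_j$ equal $d$ and the remaining one equals the greatest common divisor $w_i$. In both cases $\sum_{j\neq i}m_j\leq(n-2)d+w_i$, and the second claim follows from $\sum_{j=1}^nw_j>w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:rounding} and Proposition~\ref{prop:general}, the bubbles of a weight vector of length $N$ have height less than $N$. In particular, there are none if $N\leq2$. If the vector is well-formed, then its bubbles have height less than $N-1$. Lemmas~\ref{lem:rings} and~\ref{lem:moves} now give (b) and (c).

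They also give (a), because every weight vector is weakly equivalent to a well-formed one of the same length. Indeed, first divide by the greatest common divisor. If the result is not well-formed, then all entries but one share a factor $g>1$, which is coprime to the remaining entry. Divide them by $g$, using move (1) and the inverse of move (5). This lowers the product of the entries, so after finitely many repetitions the vector is well-formed.
\end{proof}

\section{Counting weights with a bubble} \label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that one of the two rings is not generated in degree~1. By Lemma~\ref{lem:rings}, there is a $\bm w$-bubble. Then Lemma~\ref{lem:rounding} gives $d_{\bm w}\leq F(\bm w)$, which forces $n\geq3$ by Proposition~\ref{prop:general}. Since $\lcm(w_i,w_j)\leq M^2$ for all $i$ and $j$, we get $d_{\bm w}<nM^2$.

At most $\tau(D)^n$ weight vectors of length $n$ have least common multiple $D$, where $\tau(D)$ is the number of divisors of $D$. For every $\delta>0$, we have $\tau(D)=O_\delta(D^\delta)$ by \cite[Theorem~315]{HW08}. Taking $\delta=\varepsilon/(2n)$, the number of exceptions is at most
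\[
\sum_{D<nM^2}\tau(D)^n=O_{n,\varepsilon}(M^{2+\varepsilon}). \qedhere
\]
\end{proof}

\end{document}
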